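\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\s}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pt}{{\textstyle\frac{1}{\sqrt{2}}}}
\newcommand{\stn}{\s^{n}(\pt)}
\newcommand{\stm}{\s^{m}(\pt)}
\newcommand{\stl}{\s^{l}({\textstyle\frac{1}{2}})}
\newcommand{\svm}{\s^{m}\big({\textstyle\sqrt{\frac{m+1}{m}}}\big)}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[The index of biharmonic maps: a short proof]{A short proof of the index theorem for biharmonic maps in spheres}
\author{Claude}
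\date{Autonomous unpublished manuscript}

\keywords{Biharmonic maps, index, nullity, Clifford torus}
\subjclass[2020]{58E20, 53C42}

\begin{abstract}
Loubeau and Oniciuc proved that a compact minimal submanifold of the hypersphere of radius $1/\sqrt2$ is unstable as a biharmonic map into the unit sphere, and has index one when it is totally geodesic in that hypersphere. We give a short proof of this theorem, and of their formula for the nullity, by completing a square in the bienergy and separating even and odd functions. The same argument shows that the generalised Clifford torus has index one in every dimension, as they conjectured. We also improve their lower bound for the Veronese map.
\end{abstract}

\maketitle

\section{Introduction}

The harmonic maps of Eells and Sampson~\cite{ES} are the maps $u$ whose tension field $\tau(u)=\tr\nabla du$ vanishes. On a compact Riemannian manifold $(M^m,g)$ without boundary, the failure of this equation is measured by the {\em bienergy}:
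$$E^2(u)=\frac12\int_M|\tau(u)|^2\,v_g ,$$
whose critical points are the {\em biharmonic maps}. Jiang~\cite{Jia} computed its first and second variations. At a biharmonic map $\phi$, the Hessian has the form $(I(V),V')$, where $(\cdot,\cdot)$ is the $L^2$ product and $I$ is a self-adjoint elliptic operator of order four on vector fields along $\phi$.

\begin{definition}
The {\em index} of $\phi$ is the maximal dimension of a space on which $(I(V),V)$ is negative definite, and its {\em nullity} is $\dim\ker I$. If the index is positive, $\phi$ is {\em unstable}.
\end{definition}

The basic non-harmonic examples are due to Caddeo, Montaldo and Oniciuc~\cite{CMO}. If $\psi:M^m\to\stn$ is a minimal isometric immersion, then
$$\phi=(\psi,\pt):M\to\s^{n+1}\subset\R^{n+1}\times\R$$
is biharmonic. The letters $\psi$ and $\phi$ will always have this meaning. The stability of these maps was studied by Loubeau and Oniciuc:

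\begin{theorem}[{\cite[Theorem 2.1 and Propositions 5.1--5.3]{LO}}]\label{main}
The map $\phi$ is always unstable. Moreover:
\begin{enumerate}
\item[i)] if $\psi$ is the totally geodesic inclusion $\stm\to\stn$, $1\leq m\leq n$, then $\phi$ has index $1$ and nullity $\frac12(m+1)(m+2)+(m+2)(n-m)$;
\item[ii)] if $\psi$ is the generalised Veronese map, $m\geq2$, then $\phi$ has index at least $2m+3$.
\end{enumerate}
\end{theorem}

Their proof evaluates Oniciuc's thirteen-term expression for $I$ (\cite{Oni}) on three sub-bundles of $\phi^{-1}T\s^{n+1}$. It then uses a Bochner formula, the Hodge decomposition and Yano's integral formula, and controls the cross terms for each eigenvalue of the Laplacian.

They also conjectured that the generalised Clifford torus $\stl\times\stl$ gives a map of index one. Montaldo, Oniciuc and Ratto~\cite{MOR2} confirmed this for $l=1$, and found nullity $11$, by a computer-assisted study of blocks of $I$ of sizes $8$ and $16$. The same expression for $I$ underlies the computations of~\cite{LO2,MOR1} for other maps. For hypersurfaces and normal variations only, see Ou~\cite{Ou}.

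We prove Theorem~\ref{main} directly from the definition of $E^2$, treating a vector field along $\phi$ as an $\R^{n+2}$-valued function. There are three steps:
\begin{enumerate}
\item Completing a square in $E^2$ gives a Hessian with two terms.
\item The Cauchy--Schwarz inequality cancels its fourth order part.
\item The remainder is controlled by the Poincar\'e inequalities for even and odd functions.
\end{enumerate}
The only outside input is the spectrum of the Laplacian on functions on a round sphere, and all dimensions and codimensions are treated at once. The argument applies unchanged to the conjecture, which, to our knowledge, was open for $l\geq2$:

\begin{theorem}\label{cliff}
For every $l\geq1$, the biharmonic map $\stl\times\stl\to\s^{2l+2}$ has index $1$ and nullity $(l+1)(2l+3)+1$.
\end{theorem}

Working in ambient coordinates is customary in the regularity theory of biharmonic maps (cf.~\cite{CWY}), and Formula~\eqref{tau} below is standard. The negative directions $\eta$ and $f\eta$ are taken from~\cite{LO}.

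\section{The second variation}

Let $\Delta=-\Div\grad$ act componentwise on vector-valued functions, and let $\|\cdot\|$ be the $L^2$ norm. Recall the product rule:
\begin{equation}\label{prod}
\Delta\langle A,B\rangle=\langle\Delta A,B\rangle+\langle A,\Delta B\rangle-2\langle dA,dB\rangle .
\end{equation}
For a map $u$ into a sphere centred at the origin, $\tau(u)$ is the tangential part of $-\Delta u$, and \eqref{prod} gives $\langle\Delta u,u\rangle=|du|^2$. So, for the unit sphere:
\begin{equation}\label{tau}
|\tau(u)|^2=|\Delta u|^2-|du|^4 .
\end{equation}
For $\psi$, which is harmonic with $|\psi|^2=\frac12$ and $|d\psi|^2=m$, we get instead Takahashi's equation $\Delta\psi=2m\psi$ (\cite{Tak}). Hence the operator
$$P=\Delta(\Delta-2m)$$
annihilates $\phi$.

A {\em section} will be a smooth map $V=(W,h):M\to\R^{n+1}\times\R$ with $\langle V,\phi\rangle=0$, that is:
\begin{equation}\label{tang}
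h=-\sqrt2\,\langle W,\psi\rangle .
\end{equation}
We put $\Div V=\langle d\phi,dV\rangle=\langle d\psi,dW\rangle$. Since $\Delta\phi=(2m\psi,0)$, applying \eqref{prod} to $\langle V,\phi\rangle=0$ gives:
\begin{equation}\label{div}
2\Div V=\langle\Delta V,\phi\rangle-\sqrt2\,mh .
\end{equation}

\begin{proposition}\label{hess}
The map $\phi$ is biharmonic and, for all sections $V$, $V'$:
$$(I(V),V')=(PV,V')-4(\Div V,\Div V').$$
\end{proposition}

\begin{proof}
By \eqref{tau}, any map $u:M\to\s^{n+1}$ satisfies:
$$2E^2(u)=(Pu,u)-\big\||du|^2-m\big\|^2+m^2\vol(M).$$
As $P$ is self-adjoint and $P\phi=0$, the first term equals $(P(u-\phi),u-\phi)$. Along a variation $u_t=\phi+tV+O(t^2)$ we have $|du_t|^2-m=2t\Div V+O(t^2)$, so:
$$E^2(u_t)=E^2(\phi)+\frac{t^2}{2}\Big((PV,V)-4\|\Div V\|^2\Big)+O(t^3).$$
Thus $\phi$ is critical, and the formula follows by polarisation.
\end{proof}

Some eigensections can now be read off. For $a\in\R^{n+1}$ and $\lambda>0$, set:
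\begin{gather*}
\eta=(\psi,-\pt),\qquad K_a=\big(a,-\sqrt2\,\langle a,\psi\rangle\big),\\
S_\lambda=\{(W,0):\Delta W=\lambda W,\ \langle W,\psi\rangle=0\}.
\end{gather*}
Here $\eta$ is the unit normal of the hypersphere, and the $K_a$ are the infinitesimal rotations which tilt it. By \eqref{tang}, $\langle V,\eta\rangle=-\sqrt2\,h$ for every section $V=(W,h)$.

\begin{corollary}\label{eig}
We have $I(\eta)=-4m^2\eta$, $I(K_a)=0$, and $I(V)=\lambda(\lambda-2m)V$ for $V\in S_\lambda$. In particular, $\phi$ is unstable.
\end{corollary}

\begin{proof}
Since $P\eta=0$, $\Div\eta=m$ and $\Delta\phi=m(\phi+\eta)$, for any section $V$:
$$(I(\eta),V)=-4m\int_M\langle d\phi,dV\rangle\,v_g=-4m(\Delta\phi,V)=-4m^2(\eta,V).$$
Next, $PK_a=0$ and $\Div K_a=0$. Finally, if $V\in S_\lambda$, then $PV=\lambda(\lambda-2m)V$, and $\Div V=0$ by \eqref{div}.
\end{proof}

\section{The lower bound}

The negative term of the Hessian can be absorbed at the cost of two derivatives.

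\begin{proposition}\label{low}
Every section $V=(W,h)$ satisfies:
$$\frac{1}{2m}(I(V),V)\geq\big((\Delta-2m)W,W\big)+\big((3\Delta-8m)h,h\big).$$
\end{proposition}

\begin{proof}
Let
$$Z=\Delta V-2mV-(0,2mh)=\big((\Delta-2m)W,(\Delta-4m)h\big).$$
As $\langle V,\phi\rangle=0$, Equation~\eqref{div} reads $2\Div V=\langle Z,\phi\rangle$. Therefore $4(\Div V)^2\leq|Z|^2$ and $(I(V),V)\geq(PV,V)-\|Z\|^2$. It remains to note that:
\[
P-(\Delta-2m)^2=2m(\Delta-2m),\qquad P-(\Delta-4m)^2=2m(3\Delta-8m).\qedhere
\]
\end{proof}

To exploit this inequality, we need the following property.

\begin{definition}
The immersion $\psi$ satisfies the {\em gap condition} if $M$ has an isometric involution $\sigma$ such that $\psi\circ\sigma=-\psi$, the $\sigma$-odd eigenfunctions of $\Delta$ have eigenvalues at least $2m$, and the non-constant $\sigma$-even ones have eigenvalues at least $4m$.
\end{definition}

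Recall that the eigenfunctions of $\s^d(r)$ are the restrictions of the harmonic homogeneous polynomials, those of degree $k$ having eigenvalue $k(k+d-1)/r^2$ (\cite{BGM}). In the next two examples, $\sigma(x)=-x$.

\begin{example}[Totally geodesic inclusion]\label{exs}
On $\stm$, an eigenfunction of degree $k$ has parity $(-1)^k$ and eigenvalue $2k(k+m-1)\geq2mk$. So the gap condition holds, and the eigenspace of $2m$ consists of the linear functions.
\end{example}

\begin{example}[Generalised Clifford torus]\label{exc}
Let $m=2l$ and let $\psi$ be the inclusion of $\stl\times\stl$ in $\s^{m+1}(\pt)$. The products of eigenfunctions of the two factors form a complete system. For degrees $j$ and $k$, such a product has parity $(-1)^{j+k}$ and eigenvalue $4j(j+l-1)+4k(k+l-1)\geq2m(j+k)$. The same two conclusions follow.
\end{example}

\begin{proposition}\label{pos}
Assume the gap condition, and let $V$ be a section with $\int_MV\,v_g=0$. Then $(I(V),V)\geq0$, with equality only if $V\in S_{2m}$.
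\end{proposition}

\begin{proof}
Split $W=W_++W_-$ and $h=h_++h_-$ into even and odd parts. This splitting is $L^2$-orthogonal and commutes with $\Delta$, and all four parts have mean zero. Since $\psi$ is odd, \eqref{tang} gives $h_-=-\sqrt2\langle W_+,\psi\rangle$, so $|h_-|\leq|W_+|$ at every point. Proposition~\ref{low} and the gap condition now yield:
$$\frac{1}{2m}(I(V),V)\geq2m\|W_+\|^2-2m\|h_-\|^2+4m\|h_+\|^2\geq0 .$$

Suppose that $(I(V),V)=0$. Equality in the first step forces
$$\Delta W_-=2mW_-,\qquad\Delta h_-=2mh_-,\qquad\Delta W_+=4mW_+ ,$$
and equality in the second forces $h_+=0$ and $W_+=-\sqrt2\,h_-\psi$. Then:
$$0=(\Delta-4m)(h_-\psi)=-2\,d\psi(\grad h_-).$$
So $dh_-=0$, whence $2mh_-=\Delta h_-=0$ and $W_+=0$. Thus $V=(W_-,0)\in S_{2m}$.
\end{proof}

\begin{remark}
For $V=d\phi(X)$, with $X$ tangent to $M$, Proposition~\ref{low} appears in the proof of \cite[Theorem 3.2]{LO}, and general sections with $h=0$ are studied in~\cite{MOR2}. Allowing an arbitrary $h$ is what removes the analysis of cross terms.

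Although they are not needed here, Theorems 3.1 and 3.2 of~\cite{LO} follow from the same computation. If $V=d\phi(X)$, then $h=0$ and $\Div V=\Div X$. As $|\psi|^2=\frac12$, we have $|Z|^2\geq8(\Div X)^2$, so:
$$(I(V),V)\geq4\|\Div X\|^2+2m\big((\Delta-2m)W,W\big).$$
The last scalar product is the second variation of the Dirichlet energy of $\psi$ along the flow of $X$, hence also that of the identity of $M$, because $\psi$ is isometric. So $(I(V),V)\geq0$ when the identity is a stable harmonic map. In general, by Yano's formula~\cite{Yan}, this second variation equals $\frac12\|L_Xg\|^2-\|\Div X\|^2$, which is at least $(\frac2m-1)\|\Div X\|^2$. As in~\cite{LO}, this gives $(I(V),V)\geq2(4-m)\|\Div X\|^2$, which is non-negative if $m\leq4$ or $\Div X=0$.
\end{remark}

\section{The index}

Instability was obtained in Corollary~\ref{eig}. The exact values of the index and nullity come from a single statement:

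\begin{proposition}\label{ind}
Under the gap condition, $\phi$ has index $1$ and nullity $n+1+\dim S_{2m}$.
\end{proposition}

\begin{proof}
Since $\psi$ has mean zero, the means of $\eta$ and $K_a$ are $(0,-\pt)$ and $(a,0)$. So every section is uniquely of the form $V=c\eta+K_a+V_0$, with $c\in\R$ and $V_0=(W_0,h_0)$ of mean zero. As $(\eta,V_0)=-\sqrt2\int_Mh_0\,v_g=0$, Corollary~\ref{eig} gives:
$$(I(V),V)=-4m^2c^2\vol(M)+(I(V_0),V_0).$$
By Proposition~\ref{pos}, this form has index $1$, and any element of its kernel has $c=0$ and $V_0\in S_{2m}$. Conversely, all such sections lie in $\ker I$, by Corollary~\ref{eig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} i)]
By Example~\ref{exs}, the index is $1$. Write $\psi(x)=(x,0)\in\R^{m+1}\times\R^{n-m}$. Then $S_{2m}$ is given by the linear maps $W(x)=(Ax,Bx)$ with $\langle Ax,x\rangle=0$, that is, with $A$ skew-symmetric and $B$ arbitrary. The nullity is therefore:
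\[
n+1+\tfrac12m(m+1)+(m+1)(n-m)=\tfrac12(m+1)(m+2)+(m+2)(n-m).\qedhere
\]
\end{proof}

The generalised Veronese map is the minimal isometric immersion $\psi:\svm\to\stn$, with $n+1=\frac12m(m+3)$, whose components are a suitably normalised orthogonal basis of the harmonic quadratic forms on $\R^{m+1}$. Part ii) of Theorem~\ref{main} is contained in:

\begin{proposition}\label{ver}
If $\psi$ is the generalised Veronese map and $m\geq2$, the index of $\phi$ is at least
$$m+2+\tfrac13(m-1)(m+1)(m+3),$$
which exceeds $2m+3$.
\end{proposition}

\begin{proof}
Linear functions on $M$ have eigenvalue $\lambda=\frac{m^2}{m+1}<m$, so $I$ acts on $S_\lambda$ as a negative scalar. If $W:\R^{m+1}\to\R^{n+1}$ is linear, then $\langle W,\psi\rangle$ is a cubic form, and $(W,0)\in S_\lambda$ when this form vanishes. Hence:
$$\dim S_\lambda\geq(m+1)(n+1)-\binom{m+3}{3}=\tfrac13(m-1)(m+1)(m+3)>m+1 .$$
Next, let $f\neq0$ be a linear function and $V=f\eta=(f\psi,-\pt f)$. Then $\Div V=mf$ and $\Delta(f\psi)=(\lambda+2m)f\psi-2\,d\psi(\grad f)$, so Proposition~\ref{hess} gives:
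\begin{align*}
(I(V),V)&=\Big(\tfrac12\lambda(\lambda+2m)+4\lambda+\tfrac12\lambda(\lambda-2m)-4m^2\Big)\|f\|^2\\
&=(\lambda^2+4\lambda-4m^2)\|f\|^2<m(4-3m)\|f\|^2<0 .
\end{align*}
The three spaces $\R\eta$, $S_\lambda$ and $\{f\eta:f\text{ linear}\}$ are mutually $L^2$-orthogonal, and $I$ preserves the first two. They are therefore orthogonal for the Hessian, which is negative definite on their sum. This sum has dimension $m+2+\dim S_\lambda$.
\end{proof}

\begin{remark}
In place of $S_\lambda$, the proof in~\cite{LO} uses the fields $d\phi(\grad f)$, with $f$ linear. These are negative directions only when $m\geq5$, whereas the argument above also covers $m=2,3,4$. The principle that many small eigenvalues of $\Delta$ force a large index is familiar for minimal submanifolds; see for instance \cite[Proposition 4.1]{BK}.
\end{remark}

We end with the conjecture of Loubeau and Oniciuc.

\begin{proof}[Proof of Theorem~\ref{cliff}]
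By Example~\ref{exc} and Proposition~\ref{ind}, the index is $1$. The space $S_{2m}$ is given by the endomorphisms $A$ of $\R^{l+1}\times\R^{l+1}$ whose quadratic form $\langle Ax,x\rangle$ vanishes at every $x=(y,z)$ with $|y|=|z|=\frac12$. Changing $z$ into $-z$ shows that this form has no mixed terms. Varying $y$ and $z$ separately then shows that it is a multiple of $|y|^2-|z|^2$, and every such multiple does vanish on the torus. The skew-symmetric part of $A$ is arbitrary, so $\dim S_{2m}=(l+1)(2l+1)+1$. Adding $n+1=2l+2$ gives the nullity.
\end{proof}

\end{document}
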